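\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{examples*}{Examples}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Convex minorants \& fluctuations of symmetric Markov processes]{Convex minorants and the fluctuation theory of symmetric Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any conservative symmetric Markov process and $f$ any Borel function such that $f(X)$ has c\`adl\`ag paths. We prove that $f(X)$ has no points of increase, which extends the theorem of Dvoretzky, Erd\H{o}s and Kakutani from Brownian motion to this entire class. We also prove that the convex minorant of $f(X)$ is piecewise linear and that its vertices form a set of Hausdorff dimension zero. In equilibrium, the mean number of faces longer than $\ve$ with slope in a given dyadic range is at most an absolute constant times $\log^6(1/\ve)$. Finally, we show that Sparre Andersen's law and the arcsine law become universal upper bounds. The proofs are self-contained and use reflection positivity in place of independent increments.
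\end{abstract}

\maketitle

\section{Introduction}

Several of the best known facts in fluctuation theory do not depend on the law of the process. The faces of the convex minorant of every L\'evy process are described by the same uniform stick-breaking scheme, as shown by Pitman and Uribe Bravo~\cite{PU} for diffuse marginals and by Gonz\'alez C\'azares and Mijatovi\'c~\cite{GM} in general. Every symmetric random walk with diffuse steps has the same probability of staying positive~\cite{SA}, and it has a point of increase in its first $n$ steps with probability of order $1/\log n$~\cite{Per}. The proofs of these results rest on the independence or exchangeability of the increments, a property that is destroyed even by applying a non-linear function to the process.

This paper shows that a substantial part of the theory survives for \textit{any} function $Y=f(X)$ of \textit{any} conservative symmetric Markov process $X$, provided only that $Y$ is c\`adl\`ag. Such a process is typically neither Markov nor a semimartingale, and its law cannot be computed. Examples include an arbitrary continuous function of Brownian motion on $\R^d$ or on a fractal, of a diffusion in divergence form with measurable symmetric coefficients, of a symmetric jump process or of a reversible particle system in equilibrium.

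Our first main result (Theorem~\ref{thm:increase} in Section~\ref{sec:fluct}) states that $Y$ has no points of increase. For linear Brownian motion this is the theorem of Dvoretzky, Erd\H{o}s and Kakutani~\cite{DEK}, later reproved in~\cite{Ade,Bur,Per}, among others. For L\'evy processes the question was studied by Bertoin~\cite{Ber} and Doney~\cite{Don}. Non-increase is a critical phenomenon: a strictly stable process has points of increase as soon as its positivity parameter exceeds $1/2$~\cite{Ber}. Accordingly, the works just cited use exact information about first passage or ladder variables, and no such information is available for $Y$. As in Peres's proof~\cite{Per}, we compare points of increase with extrema. The new ingredient is a statistic, the number of \textit{crests}, which counts the alternations between records and future minima. It is infinite at a point of increase, and it is controlled by a single application of the Cauchy--Schwarz inequality (Proposition~\ref{prop:crests}). The same inequality plays the role of the Wiener--Hopf factorisation and yields the bounds of Sparre Andersen and arcsine type in Theorem~\ref{thm:arcsine}.

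Our second main result (Theorem~\ref{thm:minorant} in Section~\ref{sec:minorant}) concerns the convex minorant of $Y$. Stick-breaking implies that the minorant of a L\'evy process on $[0,1]$ with diffuse marginals has on average $\log(1/\ve)$ faces longer than $\ve$. We prove that, in any dyadic range of slopes, the corresponding number for $Y$ is at most $c\log^6(1/\ve)$, where $c$ depends neither on $X$ nor on $f$. It follows that the minorant is piecewise linear and that its vertices form a set of dimension zero. The closest earlier result that we know beyond Brownian motion~\cite{Gro} and L\'evy processes is due to Lachi\`eze-Rey~\cite{LR}. He proved that the vertices have zero Lebesgue measure for It\^o processes and for Markov processes whose forward and backward increments have the same law. Our proof replaces the rearrangement of increments used in~\cite{GM,PU} by a different operation on paths. Inserting a short interval of time next to a vertex erases the vertices just before it, while the analyticity of the semigroup shows that the insertion costs almost nothing in probability.

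Both results hold for all reflection positive processes, a class which originates in Euclidean field theory~\cite{OS,Kle} and contains the symmetric Markov processes. We work in this generality throughout. No use is made of local times, excursions or Dirichlet forms.

\section{Fluctuations of symmetric Markov processes: the reflection approach}
\label{sec:fluct}

Let $X=(X_t)_{t\ge0}$ be a c\`adl\`ag process in a Polish space $\mathsf E$, defined under a measure $\p$ that may be infinite. We assume that the law $m$ of $X_0$ is non-zero and locally finite, and we write ``a.s.'' for ``outside a $\p$-null set''. For $a\ge0$, let $\cL_a$ consist of the functions $F:\mathsf E^{[0,a]}\to\R$, measurable for the product $\sigma$-algebra, such that $\|F\|_2^2\coloneqq\e[F((X_s)_{s\le a})^2]<\infty$. These spaces increase with $a$, and we denote their union by $\cL$.

We call $X$ \emph{reflection positive} if the following two conditions hold.
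\begin{itemize}
\item[(R1)] For all $a,t\ge0$, the processes $(X_s)_{s\le a}$, $(X_{t+s})_{s\le a}$ and $(X_{a-s})_{s\le a}$ have the same finite-dimensional distributions.
\item[(R2)] For all $a\ge 0$, the following bilinear form on $\cL_a$ satisfies $\langle F,F\rangle\ge0$:
\begin{equation}
\label{eq:form}
\langle F,G\rangle\coloneqq\e\big[F\big((X_{a-s})_{s\le a}\big)\,G\big((X_{a+s})_{s\le a}\big)\big].
\end{equation}
\end{itemize}
By (R1), the form~\eqref{eq:form} is symmetric and does not depend on $a$. It is therefore a semi-inner product on $\cL$.

\begin{examples*}
(a) Let $X$ be a conservative Markov process whose transition function is symmetric with respect to $m$, and let $\p=\int\p_x\,m(\D x)$. Then (R1) holds and the Markov property gives $\langle F,G\rangle=\int\e_x[F]\,\e_x[G]\,m(\D x)$. Hence $X$ is reflection positive. For symmetric L\'evy processes, $m$ is Lebesgue measure.

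(b) A c\`adl\`ag real process that is a function of a stationary reversible Markov process under a probability measure is itself reflection positive, by the same computation. In this case the state space of the underlying Markov process needs no topology.

(c) Fractional Brownian motion $B$ with Hurst index $H<1/2$, started from Lebesgue measure, is reflection positive (cf.~\cite{JNO}). Indeed, for the two-sided process started at zero,
\[
\mathrm{Cov}(B_{-s},B_t)=c_H\int_0^\infty(1-\E^{-\lambda s})(1-\E^{-\lambda t})\lambda^{-1-2H}\D\lambda,\qquad s,t\ge0,
\]
with $c_H>0$. Thus the vectors $(B_{-s_i})_i$ and $(B_{s_i})_i$ have a common covariance $\Gamma$ and a positive semi-definite cross-covariance $\Gamma'$. Their difference has covariance $2(\Gamma-\Gamma')$, so they can be realised as conditionally iid given a Gaussian vector with covariance $\Gamma'$. This gives (R2).
\end{examples*}

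In the remainder of the paper, $X$ is reflection positive and $f:\mathsf E\to\R$ is a Borel function such that
\[
Y_t\coloneqq f(X_t),\qquad t\ge0,
\]
is a.s.\ c\`adl\`ag. Every continuous $f$ is admissible. To handle infinite measures, we fix a continuous $g:\mathsf E\to(0,\infty)$ with $\int g^2\D m=1$, which exists because $m$ is locally finite, and define
\[
\e_T[\,\cdot\,]\coloneqq\e[g(X_0)g(X_T)\,\cdot\,],\qquad T\ge0.
\]
The corresponding measure $\p_T$ is equivalent to $\p$ and has mass at most one. If $\p$ is a probability measure, we take $g\equiv1$, so that $\p_T=\p$.

\subsection{Points of increase}

We call $t>0$ a \emph{point of increase} of $Y$ if, for some $\ve\in(0,t)$,
\begin{equation}
\label{eq:increase}
Y_s\le Y_t<\min\{Y_r,Y_{r-}\}\qquad\text{whenever}\quad t-\ve<s<t<r<t+\ve.
\end{equation}
A point of decrease of $Y$ is a point of increase of $-Y$.

\begin{thm}[Non-increase]
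\label{thm:increase}
Almost surely, $Y$ has no points of increase and no points of decrease.
\end{thm}

For a symmetric Markov process, the conclusion holds under $\p_x$ for $m$-a.e.\ $x$. If the transition function is absolutely continuous with respect to $m$, the Markov property at rational times extends it to every $x$. Note that Brownian motion in $\R^4$ is a simple curve, so on a bounded time interval each of its paths is strictly increasing for some continuous $f$. Theorem~\ref{thm:increase} shows that no function chosen in advance achieves this at even one point.

\begin{cor}
\label{cor:levels}
The following statements hold a.s.
\begin{itemize}
\item[\textup{(a)}] There is no $t>0$ at which $Y$ has a non-zero derivative, finite or infinite.
\item[\textup{(b)}] If $Y$ is continuous, then, simultaneously for all $a\in\R$, every isolated point of the level set $\{t>0:Y_t=a\}$ is a strict local extremum of $Y$. In particular, all but countably many level sets have no isolated points.
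\end{itemize}
\end{cor}

\begin{proof}
A time violating (a) or (b) is a point of increase or decrease. A real function has at most countably many strict local extrema.
\end{proof}

One strict inequality in~\eqref{eq:increase} is necessary. To see this, give a reflecting Brownian motion a sign that flips at the jumps of an independent Poisson process run in its local time at zero. The pair consisting of the modulus and the sign is a symmetric Markov process, and every flip from negative to positive is a point of increase in the weak sense $Y_s\le Y_t\le Y_r$. However, if $Y$ is continuous, Theorem~\ref{thm:increase} and time reversal show that the level of any weak point of increase is revisited arbitrarily close to it on both sides. That level is then the maximum of $Y$ over one rational interval and its minimum over a disjoint one. This has probability zero for Brownian motion, so the theorem of~\cite{DEK} is recovered in its original form.

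The proof of Theorem~\ref{thm:increase} uses the skeleton of $Y$. Fix $h>0$, let $U_0,U_1,\ldots$ be iid uniform variables on $[0,1]$, independent of $X$, and put $W_i\coloneqq(Y_{ih},U_i)$. We order these pairs lexicographically, so that the only role of $U_i$ is to break ties. For bounded measurable functions $F,G$ on finite sequences and $z,z'\in[0,1)$, define
\[
[F,G]_{z,z'}\coloneqq\sum_{i,j\ge0}z^i(z')^j\,\e_{(i+j)h}\big[F(W_i,W_{i-1},\ldots,W_0)\,G(W_i,W_{i+1},\ldots,W_{i+j})\big].
\]

\begin{lem}
\label{lem:CS}
We have $[F,G]_{z,z'}^2\le[F,F]_{z,z}\,[G,G]_{z',z'}$.
\end{lem}

\begin{proof}
For $v\in[0,1]$ and $i\ge0$, define $F_i^v\in\cL_{ih}$ by
\[
F_i^v(x)\coloneqq g(x_{ih})\int_{[0,1]^i}F\big((f(x_0),v),(f(x_h),v_1),\ldots,(f(x_{ih}),v_i)\big)\D v_1\cdots\D v_i,
\]
and define $G_j^v$ in the same way. Conditioning on $U_i$ shows that the expectation indexed by $(i,j)$ equals $\int_0^1\langle F_i^v,G_j^v\rangle\D v$. Apply the Cauchy--Schwarz inequality for the semi-inner product $\int_0^1\langle\cdot,\cdot\rangle\D v$ to $\sum_{i\le n}z^iF_i^v$ and $\sum_{j\le n}(z')^jG_j^v$, and let $n\to\infty$.
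\end{proof}

Let $w=(w_0,\ldots,w_n)$ be a sequence of distinct elements of a totally ordered set. An index $r$ is a \emph{record} if $w_r=\max\{w_0,\ldots,w_r\}$. Let $\sigma(r)$ be the position of $\min\{w_r,\ldots,w_n\}$, and call $r$ a \emph{future minimum} if $\sigma(r)=r$. We call $r$ a \emph{crest} if
\[
w_r=\max\{w_0,\ldots,w_{\sigma(r)}\},
\]
and denote the number of crests by $A(w)$. Thus a crest is a record that is still standing when the subsequent minimum is reached. If $j$ is a future minimum, then the position $r$ of $\max\{w_0,\ldots,w_j\}$ is a crest, because $\sigma(r)\le j$.

\begin{prop}
\label{prop:crests}
For all $h>0$, $z\in(0,1)$ and $N\in\N$, we have
\begin{equation}
\label{eq:crests}
(1-z)\sum_{n\ge0}z^n\,\e_{nh}\big[A(W_0,\ldots,W_n)\wedge N\big]\le\sqrt{2N}.
\end{equation}
\end{prop}

\begin{proof}
Let $F(w)$ be the indicator that $w_0$ is the largest term of $w$. Let $G(w)$ be the indicator that $0$ is a crest of $w$ and $A(w)\le N$. Write $w^{r-}\coloneqq(w_r,\ldots,w_0)$ and $w^{r+}\coloneqq(w_r,\ldots,w_n)$. We claim that, for every $w$,
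\begin{equation}
\label{eq:three}
\begin{gathered}
\sum_{r=0}^nF(w^{r-})G(w^{r+})=A(w)\wedge N,\\
\sum_{r=0}^nF(w^{r-})F(w^{r+})=1,\qquad
\sum_{r=0}^nG(w^{r-})G(w^{r+})\le2N.
\end{gathered}
\end{equation}
We have $F(w^{r-})=1$ exactly when $r$ is a record. In that case $i$ is a crest of $w^{r+}$ if and only if $r+i$ is a crest of $w$. Hence the first sum counts those crests of $w$ that are among the last $N$. The second sum counts the positions of the maximum of $w$.

For the third sum, let $j$ be the position of the minimum of $w$. If $r\ge j$ and $G(w^{r-})=1$, then $w_r=\max\{w_j,\ldots,w_r\}$, so $r-j$ is a record of $w^{j+}$. By the first identity applied to $w^{j+}$, the terms with $r\ge j$ add up to at most $N$. Reversing $w$ gives the same bound for the terms with $r\le j$. This proves~\eqref{eq:three}.

By~\eqref{eq:three}, the left-hand side of~\eqref{eq:crests} equals $(1-z)[F,G]_{z,z}$, while $(1-z)[F,F]_{z,z}\le1$ and $(1-z)[G,G]_{z,z}\le2N$. Lemma~\ref{lem:CS} completes the proof.
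\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:increase}]
Since $f$ may be replaced by $-f$, it suffices to consider points of increase. Let $A_{h,T}$ be the smallest number of crests of $(Y_0,Y_h,\ldots,Y_{h\lfloor T/h\rfloor})$ over all ways of breaking ties. Let $I_T$ be the event that $A_{h,T}\to\infty$ as $h\to0$ along the powers of $2$.

\textbf{Step 1.} Proposition~\ref{prop:crests} with $z=\E^{-h}$ gives
\[
\int_0^\infty\E^{-T}\,\e\big[g(X_0)g(X_{h\lfloor T/h\rfloor})(A_{h,T}\wedge N)\big]\D T\le\sqrt{2N}.
\]
By Fatou's lemma, $N\int_0^\infty\E^{-T}\e[g(X_0)g(X_{T-})\mathbf 1_{I_T}]\D T\le\sqrt{2N}$ for all $N$, so the integral vanishes. Hence, a.s., the set of $T$ for which $I_T$ occurs has zero Lebesgue measure. By stationarity, the same holds simultaneously for all the shifted paths $(Y_{r+t})_{t\ge0}$ with rational $r\ge0$.

\textbf{Step 2.} Suppose that, for some $\tau\in(0,T)$, we have $Y_s\le Y_\tau$ for $s\in[0,\tau]$ and $\min\{Y_t,Y_{t-}\}>Y_\tau$ for $t\in(\tau,T]$. We show that $I_T$ occurs. Put $M(t)\coloneqq\sup_{[0,t]}Y$ and $J(t)\coloneqq\inf_{[t,T]}Y$. Then $J(t)>Y_\tau$ for $t\in(\tau,T]$ and, by right-continuity, $M(t)\downarrow Y_\tau$ as $t\downarrow\tau$. We may therefore choose $T>t_1>t_2>\cdots>\tau$ such that
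\[
M(t_{i+1})<J(t_i),\qquad i\in\N.
\]

Fix $k\in\N$ and take $h$ so small that each interval $(t_{i+1},t_i)$, $i\le3k$, meets $h\Z$. Break ties in any way. For $2\le i\le3k$, let $s_i$ be the point of $h\Z\cap(t_{i+1},T]$ at which the skeleton is smallest. It is a future minimum. Since $Y_{s_i}\le M(t_i)<J(t_{i-1})$, we have $s_i<t_{i-1}$. The maximum of the skeleton up to time $s_i$ is thus attained at a crest, and its value lies in $[J(t_{i+1}),M(t_{i-1})]$. These intervals are disjoint for $i=3,6,\ldots,3k$, because $M(t_{i+2})<J(t_{i+1})$. Hence $A_{h,T}\ge k$.

\textbf{Step 3.} Let $t$ and $\ve$ satisfy~\eqref{eq:increase} and pick a rational $r\in(t-\ve,t)$. By Step~2, the event $I_T$ occurs for the path shifted by $r$ whenever $T\in(t-r,t-r+\ve)$. By Step~1, such paths form a null set.
\end{proof}

\subsection{Wiener--Hopf factorisation and the arcsine law}

Lemma~\ref{lem:CS} also describes what remains of the factorisation at the maximum. Let $T_q$ be an exponential time with rate $q>0$, independent of $X$.

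\begin{thm}
\label{thm:arcsine}
Assume that $\p$ is a probability measure.
\begin{itemize}
\item[\textup{(a)}] For $h>0$, put $p_n\coloneqq\p(Y_{ih}<Y_0\text{ for }1\le i\le n)$. Then $\sum_{n\ge0}p_nz^n\le(1-z)^{-1/2}$ for $z\in[0,1)$, and $p_n\le2/\sqrt{n+1}$.
\item[\textup{(b)}] If $t\mapsto\max\{Y_t,Y_{t-}\}$ has a.s.\ a unique maximiser $\tau$ on $[0,T_q]$, then
\[
\e\big[\E^{-\lambda\tau-\lambda'(T_q-\tau)}\big]\le\frac{q}{\sqrt{(q+\lambda)(q+\lambda')}},\qquad\lambda,\lambda'\ge0.
\]
\end{itemize}
\end{thm}

The function $(1-z)^{-1/2}$ in (a) is Sparre Andersen's generating function~\cite{SA} for symmetric walks with diffuse steps. The bound in (b) is the value given by the arcsine law. Both are approached by reflecting Brownian motion in equilibrium on a long interval, so neither can be improved. Letting $h\to0$ in (a) shows that, a.s., there is no $\ve>0$ such that $Y_t<Y_0$ for all $t\in(0,\ve)$. A different use of time reversal in persistence problems can be found in~\cite{AG}.

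\begin{proof}
Let $F$ be as in the proof of Proposition~\ref{prop:crests}. By~\eqref{eq:three} we have $[F,F]_{z,z}=1/(1-z)$, so Lemma~\ref{lem:CS} yields
\begin{equation}
\label{eq:WH}
\sum_{i,j\ge0}z^i(z')^j\,\p\big(W_i=\max\{W_0,\ldots,W_{i+j}\}\big)\le\frac{1}{\sqrt{(1-z)(1-z')}}.
\end{equation}
Setting $z=0$ gives the first bound in (a). Since $p_n$ is non-increasing, it follows that $p_n(1-z^{n+1})\le(1-z)^{1/2}$, and the choice $z=n/(n+1)$ gives the second bound.

For (b), take $z=\E^{-(q+\lambda)h}$ and $z'=\E^{-(q+\lambda')h}$ in~\eqref{eq:WH} and multiply by $1-\E^{-qh}$. As $h\to0$, the time of the maximum of the skeleton on $[0,T_q]$ converges to $\tau$ a.s., and the claim follows by bounded convergence.
\end{proof}

\section{Universal bounds for convex minorants}
\label{sec:minorant}

\subsection{The convex minorant of a function of a symmetric Markov process}

Fix $T>0$ and define $y(t)\coloneqq\min\{Y_t,Y_{t-}\}$ for $t\in(0,T)$, $y(0)\coloneqq Y_0$ and $y(T)\coloneqq Y_{T-}$. This function is bounded and lower semicontinuous. The \emph{convex minorant} $C_T$ is the largest convex function on $[0,T]$ lying below $y$. (By stationarity, $Y_{T-}=Y_T$ a.s., so this agrees with the usual definition.)

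The function $C_T$ is continuous. The set of \emph{contact points} $\{C_T=y\}$ is closed and contains $0$ and $T$, and $C_T$ is affine on each component of its complement. A \emph{face} is a maximal non-degenerate interval on which $C_T$ is affine. A \emph{vertex} is a point of $[0,T]$ that is not interior to a face. Every vertex is a contact point. For a compact set of slopes $S\subset\R$, define the compact set of contact points
\[
K_T(S)\coloneqq\{t\in[0,T]:t\text{ minimises }r\mapsto y(r)-sr\text{ on }[0,T]\text{ for some }s\in S\}.
\]
Let $\cN(K,\ve)$ denote the smallest number of closed intervals of length $\ve$ that cover a set $K$.

\begin{thm}
\label{thm:minorant}
There is an absolute constant $c$ such that, for all $X$ and $f$ as above, all $T>0$, $0<a<b$ and $\ve\in(0,1/2]$, the set $S=[-b,-a]\cup[a,b]$ satisfies
\begin{equation}
\label{eq:main}
\e_T\big[\cN(K_T(S),\ve T)\big]\le c\,\big(1+\log(b/a)\big)\log^6(1/\ve).
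\end{equation}
In particular, twice the right-hand side bounds the $\p_T$-mean number of faces of $C_T$ with slope in $S$ and length at least $\ve T$.
\end{thm}

The last assertion follows from~\eqref{eq:main} because the left endpoints of such faces lie in $K_T(S)$ and are at least $\ve T$ apart.

We do not claim that the exponent $6$ is optimal. It cannot be lowered below $1$: for the Cauchy process, the slopes in the stick-breaking representation~\cite{GM,PU} are iid and independent of the lengths, so the mean number of such faces is a positive multiple of $\log(1/\ve)$. Condition (R2) cannot be dropped from either main theorem. Indeed, $\cos(t+U)$, with $U$ uniform on $[0,2\pi]$, satisfies (R1) and is a function of a stationary Markov process.

\begin{cor}
\label{cor:minorant}
Almost surely, the vertices of $C_T$ form a set of Hausdorff dimension zero. In particular, $C_T$ is piecewise linear, in the sense that the lengths of its faces add up to $T$. Moreover, for $S$ as in Theorem~\ref{thm:minorant} and any $p<1/6$, the $n$-th longest face with slope in $S$, if it exists, has length at most $\exp(-n^p)$ for all sufficiently large $n$.
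\end{cor}

\begin{proof}
Put $\ve_j\coloneqq\exp(-2^j)$. By~\eqref{eq:main} and the Borel--Cantelli lemma, a.s.\ $\cN(K_T(S),\ve_jT)\le j^22^{6j}$ for all large $j$. By monotonicity, $\cN(K_T(S),\ve T)=O(\log^r(1/\ve))$ as $\ve\to0$, for every $r>6$. This gives the bound on the lengths and shows that $K_T(S)$ has dimension zero. Every vertex either is an endpoint of the interval of minimisers of $C_T$, or belongs to $K_T(S)$ with $a=1/j$ and $b=j$ for some integer $j\ge2$.
\end{proof}

\noindent\underline{Overview of the proof of Theorem~\ref{thm:minorant}.}
We show that halving the resolution from $2\ve$ to $\ve$ hardly increases the mean number of intervals needed to cover $K_T([1,2])$. The slope of $C_T$ varies by at most one across this set, so $C_T$ is almost straight near all but a few of these intervals. Cut the path just before an interval where $C_T$ is almost straight, and delay the remainder by a time $u\ll\ve$. As the slope is positive, the delayed part dips below the old supporting line. The interval then still contains a contact point, but there is none in the preceding time $2\ve$. The number of intervals with this last property is controlled by the covering number at resolution $2\ve$.

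Section~\ref{subsec:insertion} bounds the cost of the delay. Section~\ref{subsec:geometry} contains the geometric argument, which is deterministic. Section~\ref{subsec:proof} combines the two and iterates over scales.

\subsection{The cost of inserting time}
\label{subsec:insertion}

For $u\ge0$ and $G\in\cL$, define $\Theta_uG\in\cL$ by $\Theta_uG(x)\coloneqq G((x_{u+s})_s)$. If $F\in\cL_a$, then
\begin{equation}
\label{eq:gap}
\langle F,\Theta_uG\rangle=\e\big[F\big((X_{a-s})_s\big)\,G\big((X_{a+u+s})_s\big)\big],
\end{equation}
so $F$ and $G$ are evaluated on the two sides of a gap of length $u$. The right-hand side of~\eqref{eq:gap} extends holomorphically to $\Re u>0$, where its modulus is at most $\|F\|_2\|G\|_2$. For a symmetric Markov process this is immediate from the spectral theorem. The general case is recalled in Appendix~\ref{app:OS}. The next lemma follows from this fact by the classical two-constants argument.

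\begin{lem}
\label{lem:insertion}
For every $\theta\in(0,1)$ there is a probability measure $\nu$ on $[\theta,1]$ with the following property. Let $\gamma>0$ and $M\ge1$, and let $(F_i)$, $(G_i)$ be countable families in $\cL$ with $(\sum_i\|F_i\|_2^2)(\sum_i\|G_i\|_2^2)\le M^2$. Then $\varphi(u)\coloneqq\sum_i\langle F_i,\Theta_{\gamma+u}G_i\rangle$ satisfies
\[
|\varphi(0)|\le(M/\eta)^{2\sqrt\theta}\Big(\eta+\int|\varphi(\gamma v)|\,\nu(\D v)\Big)\qquad\text{for all }\eta\in(0,1].
\]
\end{lem}

\begin{proof}
The function $v\mapsto\varphi(\gamma v)$ is holomorphic and bounded by $M$ on $\{\Re v>-1\}$. Consider the harmonic measure at $0$ of the slit disc $\{|v|<1\}\setminus[\theta,1)$. Let $\omega$ be the mass it gives to the unit circle, and let $(1-\omega)\nu$ be its restriction to the slit. A M\"obius map followed by a square root sends the slit disc to the upper half-disc, the circle to the semicircle and $0$ to $\mathrm i\sqrt\theta$. Hence $\omega=(4/\pi)\arctan\sqrt\theta\le2\sqrt\theta$.

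Put $I\coloneqq\eta+\int|\varphi(\gamma v)|\nu(\D v)$. The subharmonicity of $\log|\varphi|$ and Jensen's inequality give $|\varphi(0)|\le M^\omega I^{1-\omega}\le(M/\eta)^\omega I$.
\end{proof}

\subsection{The convex minorant of a delayed path}
\label{subsec:geometry}

From now on we write $K_T\coloneqq K_T([1,2])$. Fix integers $n\ge2$ and $1\le k\le n$, and set
\begin{equation}
\label{eq:parameters}
\ve\coloneqq2^{-k},\quad
\gamma\coloneqq\frac{\ve}{n},\quad
\theta\coloneqq\frac1{n^4},\quad
\kappa\coloneqq\frac{\theta\gamma}{24},\quad
\delta\coloneqq\frac\kappa8,\quad
\Delta\coloneqq\frac{\kappa}{14\ve}=\frac1{336\,n^5}.
\end{equation}
Here $\gamma$ is the length of the gap in which time will be inserted. Heights will be rounded to the grid $\kappa\Z$ and slopes to the grid $\Sigma\coloneqq[1,2]\cap\delta\Z$, which contains $1$ and $2$.

Let $T\le2$, $x\in(5\ve,T-2\ve)$, $u\in[0,\gamma]$, $s\in\Sigma$ and $z\in\kappa\Z$. Let $L_{s,z}$ be the event that
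\begin{equation}
\label{eq:left}
\inf_{0<t<x}(Y_t-st)\ge z-2\kappa
\qquad\text{and}\qquad
\inf_{0<t<x-4\ve}\Big(Y_t-st-\frac{\kappa}{\ve}(x-t)\Big)<z.
\end{equation}
Let $R^u_{s,z}$ be the event that $s$ is the largest element of $\Sigma$ for which
\begin{equation}
\label{eq:right}
\inf_{x+\gamma<t<T}(Y_{t+u}-st)=\inf_{x+\gamma<t<x+\gamma+\ve}(Y_{t+u}-st),
\end{equation}
and that this infimum lies in $(z-\kappa,z]$. For fixed $x$ and $u$, the events $R^u_{s,z}$ are disjoint. Define
\[
D_x^u\coloneqq\bigcup_{s\in\Sigma,\,z\in\kappa\Z}L_{s,z}\cap R^u_{s,z}.
\]

Let $C'_T$ be the right-derivative of $C_T$ and let $[\alpha,\beta]$ be the smallest interval containing $K_T$. Then $1\le C_T'\le2$ on $(\alpha,\beta)$. Put $J_x\coloneqq[x-5\ve,x+2\ve]$ and call $x\in\R$ \emph{flat} if
\[
J_x\subset(\alpha,\beta)\qquad\text{and}\qquad C_T'(x+2\ve)-C_T'(x-5\ve)\le\Delta.
\]
Note that a flat point lies in $(5\ve,T-2\ve)$.

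\begin{lem}
\label{lem:before}
If $x$ is flat and $K_T$ meets $(x+\gamma,x+\gamma+\ve)$, then $D_x^0$ occurs.
\end{lem}

\begin{proof}
Put $t_2\coloneqq x+\gamma+\ve$, pick $t_0\in K_T\cap(x+\gamma,t_2)$ and let $s_0\coloneqq C_T'(t_0)\in[1,2]$. If $s\le s_0$, then $y(t)-st\ge y(t_0)-st_0$ for all $t\ge t_0$, so~\eqref{eq:right} holds with $u=0$. If $s>C_T'(t_2)$, then the minimum of $y(t)-st$ over $[0,T]$ equals that of $C_T(t)-st$ and is strictly smaller than its minimum over $[0,t_2]$, so~\eqref{eq:right} fails. Hence there is a largest $s\in\Sigma$ satisfying~\eqref{eq:right}, and
\[
s_0-\delta<s\le C_T'(t_2).
\]

Fix this $s$ and put $Z(t)\coloneqq C_T(t)-st$ and $\mu\coloneqq\min_{[0,T]}Z$. Since $x$ is flat, $|Z'|\le\Delta+\delta$ on $J_x$. The number $\max\{s,s_0\}$ is a subgradient of $C_T$ at some $t_*\in[t_0,t_2]$, so $Z(t_*)\le\mu+\delta T$. Using $7\ve<T\le2$, we obtain
\begin{equation}
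\label{eq:near-min}
Z(t)\le\mu+2\delta+7\ve(\Delta+\delta)\le\mu+\kappa,\qquad t\in J_x.
\end{equation}
As $t_0$ is a contact point, the infimum in~\eqref{eq:right} lies in $[\mu,\mu+\kappa]$. Thus $R^0_{s,z}$ occurs for some $z\in[\mu,\mu+2\kappa)$. The first condition in~\eqref{eq:left} follows from $Y_t-st\ge\mu$.

Let $t_1$ be the last contact point in $[0,x-5\ve]$. If $t_1<x-5\ve$, then $x-5\ve$ is not a contact point and $Z$ is affine on $[t_1,x-5\ve]$ with slope $Z'(x-5\ve)$. In either case,~\eqref{eq:near-min} gives
\[
y(t_1)-st_1=Z(t_1)\le\mu+\kappa+(\Delta+\delta)(x-t_1)<z+\frac\kappa\ve(x-t_1),
\]
because $x-t_1\ge5\ve$ and $\Delta+\delta\le\kappa/(2\ve)$. Since $y(t_1)$ is a limit of values $Y_t$ with $t\to t_1$ in $(0,x-4\ve)$, the second condition in~\eqref{eq:left} holds as well.
\end{proof}

\begin{lem}
\label{lem:after}
If $u\in[\theta\gamma,\gamma]$ and $D_x^u$ occurs, then $K_{T+u}$ meets $[x,x+\ve+2\gamma]$ and does not meet $[x-2\ve,x)$.
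\end{lem}

\begin{proof}
Suppose that $L_{s,z}\cap R^u_{s,z}$ occurs. We work with the time horizon $T+u$ and put $\zeta(t)\coloneqq y(t)-st$. By~\eqref{eq:right} and lower semicontinuity, there is a point $t_0\in[x+\gamma+u,x+\gamma+u+\ve]$ such that
\[
\zeta(t_0)\le\inf_{x+\gamma+u<t<T+u}(Y_t-st)\le z-su\le z-24\kappa.
\]
Thus $\zeta\ge\zeta(t_0)$ on $(t_0,T+u]$. By~\eqref{eq:left}, we also have $\zeta\ge z-2\kappa>\zeta(t_0)$ on $[0,x)$. Hence $\zeta$ attains its minimum in $[x,t_0]$, which proves the first claim.

By~\eqref{eq:left}, there is $t_1\in(0,x-4\ve)$ with $\zeta(t_1)<z+\kappa(x-t_1)/\ve$. Take $t\in[x-2\ve,x)$ and write $t=pt_1+(1-p)t_0$. Since $t-t_1>2\ve$ and $t_0-t\le3\ve+2\gamma\le4\ve$, we have $1-p\ge1/3$ and $p(x-t_1)\le t_0-t\le4\ve$. By convexity,
\[
C_{T+u}(t)-st\le p\zeta(t_1)+(1-p)\zeta(t_0)\le z+4\kappa-8\kappa<\zeta(t).
\]
Therefore $t$ is not a contact point.
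\end{proof}

\subsection{Proof of Theorem~\ref{thm:minorant}}
\label{subsec:proof}

Below, $c_1,c_2,\ldots$ denote absolute constants. For $\rho>0$, put
\[
V_T(\rho)\coloneqq\Leb\{x\in\R:K_T\cap[x,x+\rho]\ne\emptyset\}
=\rho+\Leb(K_T)+\sum_I\min\{|I|,\rho\},
\]
where $I$ ranges over the bounded components of $\R\setminus K_T$. The function $V_T$ is continuous, so its value is unchanged if $[x,x+\rho]$ is replaced by an open or half-open interval. It is also concave and positive, so
\begin{equation}
\label{eq:concave}
V_T(\rho+\rho')-V_T(\rho)\le\rho'\,V_T(\rho)/\rho,\qquad\rho,\rho'>0.
\end{equation}
Covering $K_T$ greedily from the left shows that $\cN(K_T,\rho)\le V_T(\rho)/\rho$. Define
\[
v_k\coloneqq\sup_{0<T\le1+2^{-k}}2^k\,\e_T\big[V_T(2^{-k})\big],\qquad k\ge0,
\]
and note that $v_0\le3$. In Steps 1--3 we fix $n\ge2$, $1\le k\le n$ and $T\le1+\ve$, and use the parameters in~\eqref{eq:parameters}. All integrals in $x$ are over the (possibly empty) interval $(5\ve,T-2\ve)$.

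\textbf{Step 1.} If $K_T$ meets $(x+\gamma,x+\gamma+\ve)$ and $J_x\not\subset(\alpha,\beta)$, then $J_x$ contains $\alpha$ or $\beta$. Such $x$ form a set of measure at most $14\ve$. Since $1\le C_T'\le2$ on $(\alpha,\beta)$, the integral of $C_T'(x+2\ve)-C_T'(x-5\ve)$ over $\{x:J_x\subset(\alpha,\beta)\}$ is at most $7\ve$. Hence the points of this set that are not flat have measure at most $7\ve/\Delta$. Lemma~\ref{lem:before} now gives
\begin{equation}
\label{eq:step1}
\e_T[V_T(\ve)]\le\int\p_T(D_x^0)\,\D x+c_1n^5\ve.
\end{equation}

\textbf{Step 2.} Fix $x$. By right-continuity, the infima in~\eqref{eq:left} and~\eqref{eq:right} may be taken over rational $t$. Thus $g(X_0)\mathbf 1_{L_{s,z}}$ is a function $F_{s,z}\in\cL_x$ of the path read backwards from time $x$. Likewise, $g(X_{T+u})\mathbf 1_{R^u_{s,z}}$ is a function $G_{s,z}\in\cL_{T-x-\gamma}$ of the path read forwards from time $x+\gamma+u$, and $G_{s,z}$ does not depend on $u$. By~\eqref{eq:gap},
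\[
\p_{T+u}(D_x^u)=\sum_{s,z}\langle F_{s,z},\Theta_{\gamma+u}G_{s,z}\rangle.
\]
Since the events $R^u_{s,z}$ are disjoint, $\sum_{s,z}\|G_{s,z}\|_2^2\le1$. On $L_{s,z}$, the difference $z-\inf_{0<t<x}(Y_t-st)$ lies in $(-2\kappa/\ve,2\kappa]$. Hence, for each $s$, at most $3+2/\ve$ of the events $L_{s,z}$ occur, and
\[
\sum_{s,z}\|F_{s,z}\|_2^2\le M^2\coloneqq(1+1/\delta)(3+2/\ve)\le c_2\,n^5\,4^n.
\]
As $\sqrt\theta=n^{-2}$, it follows that $(M/\ve)^{2\sqrt\theta}\le\E^{c_3/n}$. Lemma~\ref{lem:insertion} with $\eta=\ve$ yields
\begin{equation}
\label{eq:step2}
\p_T(D_x^0)\le\E^{c_3/n}\Big(\ve+\int\p_{T+\gamma v}(D_x^{\gamma v})\,\nu(\D v)\Big),
\end{equation}
where the probability measure $\nu$ on $[\theta,1]$ does not depend on $x$.

\textbf{Step 3.} Let $u\in[\theta\gamma,\gamma]$. By Lemma~\ref{lem:after} and~\eqref{eq:concave}, the set of $x$ for which $D_x^u$ occurs has measure at most
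\[
V_{T+u}(3\ve+2\gamma)-V_{T+u}(2\ve)\le(\ve+2\gamma)\,\frac{V_{T+u}(2\ve)}{2\ve}.
\]
Since $T+u\le1+2\ve$, we deduce that
\begin{equation}
\label{eq:step3}
\int\p_{T+u}(D_x^u)\,\D x\le\ve\,(1+2/n)\,v_{k-1}.
\end{equation}

\textbf{Step 4.} Combining~\eqref{eq:step1}, \eqref{eq:step2} and~\eqref{eq:step3}, dividing by $\ve$ and taking the supremum over $T$, we obtain
\[
v_k\le\E^{c_4/n}v_{k-1}+c_5n^5,\qquad1\le k\le n.
\]
Hence $v_n\le c_6n^6$, and so $\e_1[\cN(K_1([1,2]),2^{-n})]\le c_6n^6$ for all $n\ge2$.

This bound holds for every reflection positive $X$ and every admissible $f$. Applying it to the process $(X_{Tt})_{t\ge0}$ and the function $f/(aT)$ gives the same bound for $\e_T[\cN(K_T([a,2a]),2^{-n}T)]$, for all $a,T>0$. By (R1), the function $t\mapsto y(T-t)$ has the same law under $\p_T$ as $y$, so the bound also holds for the slopes in $[-2a,-a]$. Finally, $S$ is covered by $2\lceil\log_2(b/a)\rceil$ such ranges. Given $\ve\in(0,1/2]$, taking the smallest $n\ge2$ with $2^{-n}\le\ve$ proves~\eqref{eq:main}.\qed

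\appendix

\section{Reflection positive correlations are analytic in the gap}
\label{app:OS}

We recall the argument of Osterwalder and Schrader~\cite{OS} (see also~\cite{Kle}) in the form used in Section~\ref{subsec:insertion}. Write $|F|\coloneqq\langle F,F\rangle^{1/2}$. By (R1), we have $|F|\le\|F\|_2=\|\Theta_uF\|_2$ and $\langle\Theta_uF,G\rangle=\langle F,\Theta_uG\rangle$. Thus $|\Theta_uF|^2\le|F|\,|\Theta_{2u}F|$, and iteration gives
\[
|\Theta_uF|\le|F|^{1-2^{-j}}\|F\|_2^{2^{-j}},\qquad j\in\N.
\]
Letting $j\to\infty$ shows that $|\Theta_uF|\le|F|$. Hence $(\Theta_u)_{u\ge0}$ acts as a semigroup of self-adjoint contractions on the Hilbert space obtained from $(\cL,|\cdot|)$ by removing null vectors and completing.

Each $\Theta_u=\Theta_{u/2}^2$ is non-negative. By the uniqueness of non-negative roots, $\Theta_u=\Theta_1^u$ for rational $u>0$. The function $u\mapsto\langle F,\Theta_uF\rangle=|\Theta_{u/2}F|^2$ is non-increasing and $u\mapsto\langle F,\Theta_1^uF\rangle$ is continuous on $(0,\infty)$, so the two agree for all $u>0$. By polarisation and the spectral theorem,
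\[
\langle F,\Theta_uG\rangle=\int_{(0,1]}\lambda^u\,\pi_{F,G}(\D\lambda),\qquad u>0,
\]
for a signed measure $\pi_{F,G}$ of total variation at most $|F|\,|G|\le\|F\|_2\|G\|_2$. The integral is holomorphic on $\{\Re u>0\}$ and is bounded there by the same quantity.

\end{document}
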